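# Manifold crossings and non-exponential trapping in the area-preserving Hénon map

Claude

*Autonomous unpublished manuscript*

**Abstract.** Orbits scattered by an open area-preserving map can stay for a long time near its islands. For the Hénon map with parameter $a$, de Oliveira, Ciro and Caldas related this trapping numerically to the crossings between invariant manifolds. Here we prove a relation of this kind. Outside an explicit countable set of parameters, every periodic saddle either lies in the interior of the set of bounded orbits or has crossings with the fixed saddles in both directions. In the second case its homoclinic and heteroclinic sets have the same closure. For all these parameters in the elliptic range $0<a<1$, we deduce that the tail of the transit time distribution decays more slowly than any exponential. We also show that the birth of a crossing forces algebraic trapping. Arbitrarily near it there are parameters whose tail is at least of order $n^{-6-\varepsilon}$, and the tail averaged over the parameter is at least of order $n^{-12-\varepsilon}$.

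## 1 Introduction

A typical unbounded orbit of an open area-preserving map comes from infinity, wanders for some time in a bounded region and leaves. The mean duration of this visit is fixed by the accessible area [1], and the entry and exit sets are shaped by the manifolds of the fixed saddles [2]. The tail of the transit time distribution is less well understood. When islands are present, simulations and Markov models indicate a power law with exponent close to $1.5$ [3–5]. For the Hénon map we know of no earlier proof even that islands make the decay non-exponential.

De Oliveira, Ciro and Caldas [6] proposed that trapping is explained by the crossings between invariant manifolds. For $0.298\le a\le0.338$, they computed samples of the homoclinic points of a period-12 saddle and of its heteroclinic points with the fixed saddles. The samples differed when trapping was strong, and became similar when it seemed almost absent.

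The closest rigorous result on trapping that we know is due to Arnaud and Berger [7]. They showed that an irrational invariant curve of a twist map has zero Lyapunov exponents, so that individual orbits approach it subexponentially. Their result assumes that the boundary is such a curve, and it does not estimate the area of the trapped orbits. On the topological side, we rely on the work of Mather, Oliveira and Contreras on branches of saddles [8–10]. It is also known that quadratic tangencies create parabolic and elliptic orbits [11], and that a parabolic point can cause polynomial decay in model maps [12].

In this paper we prove three results. Theorem 1 determines which saddles have crossings with the fixed ones and compares their homoclinic and heteroclinic sets. Theorem 2 uses these crossings to exclude exponential decay, with no assumption on the shape of the islands. Both apply to $a=0.298$, $0.318$ and $0.338$, the values displayed in [6]. Theorem 3 gives power-law lower bounds near any birth of a crossing, however degenerate.

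Section 2 introduces the map and the transit time. In Sec. 3 we study the invariant manifolds, and in Sec. 4 their intersections. The transit time bounds are proved in Sec. 5, and Sec. 6 contains our conclusions.

## 2 The area-preserving Hénon map

We consider, for $a>0$,

$$f(x,y)=(a-x^2+y,\;x),\qquad\text{that is,}\qquad x_{n+1}=x_{n-1}+a-x_n^2. \tag{1}$$

Put $\kappa=\sqrt a$ and $\sigma=x+y$. The reflection $R(x,y)=(-y,-x)$ in the line $\sigma=0$ satisfies $RfR=f^{-1}$ and exchanges the fixed saddles $p_\pm=\pm(\kappa,\kappa)$. At $p_-$ the unstable multiplier is positive and the stable one is negative. The period-2 orbit $\pm(\kappa,-\kappa)$ has trace $2-4a$, so it is elliptic for $0<a<1$.

Fix $\ell\ge2+\kappa$, the same for all parameters under consideration, and let $B=[-\ell,\ell]^2$. If $|x_n|\ge\max(\ell,|x_{n-1}|)$, then $x_{n+1}\le-|x_n|-2\kappa$. Hence an orbit that leaves $B$ never returns, and it tends to $(-\infty,-\infty)$.

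Let $K^+$ and $K^-$ be the closed sets of points with bounded forward and backward orbit, and let $E^\pm$ be their complements. The set $K=K^+\cap K^-$ lies in the interior of $B$. We shall use two elementary properties.

- A Jordan curve in $K$ bounds a disc in $K$, since all images of the disc stay in $B$.
- $E^-$ is dense in the complement of $K$. Indeed, the images of $B\cap K^+$ have equal areas and decrease to $K$, while its preimages cover $K^+$. So $K^+\setminus K$ has zero area, and so does $K^-\setminus K$ by symmetry.

The transit time of an orbit is the number of its points in $B$. Its tail is

$$P_a(n)=\operatorname{area}\{z\in B\setminus f(B):\ \text{the transit time of } z\text{ is at least }n\}.$$

If $D\subset B\cap E^-$ is compact, its points entered $B$ fewer than $M$ steps earlier, for some $M$ that also works for nearby parameters. Area preservation gives

$$P_a(n)\ge M^{-1}\operatorname{area}\{z\in D: f^n(z)\in B\}. \tag{2}$$

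We call $a$ *non-resonant* if $4a$ is not an algebraic integer. Only countably many values are excluded, and the only rational ones are the multiples of $1/4$. The next lemma adapts a known argument for quadratic polynomials [13]; see also [14].

**Lemma 1.** *If $a$ is non-resonant, no periodic orbit has a root of unity as a multiplier.*

*Proof.* Choose a non-Archimedean absolute value with $|4a|>1$ on a field containing $a$, the orbit and its multipliers. Then $|a|>1$. Let $r=\max|x_n|$, so that $|a-x_n^2|\le r$ by (1).

If $r^2>|a|$, this gives $r^2\le r$, which is impossible. Hence $r<|a|$, and therefore $|x_n^2|=|a|$ and $|2x_n|>1$ for all $n$. The trace of the derivative along the orbit is $\prod(-2x_n)$ plus products with fewer factors, so its absolute value exceeds $1$. If one multiplier were a root of unity, both would be, and the trace would have absolute value at most $1$. ∎

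## 3 Invariant manifolds

A *branch* of a saddle is one of the halves into which it divides its stable or unstable manifold. The letter $g$ denotes an even iterate of $f$ that fixes the branches or sets being discussed. Besides the $\lambda$-lemma, with parameters, we use four published results.

**(U)** [15] A real-analytic diffeomorphism of the plane that extends to an automorphism of $\mathbb C^2$ has no saddle connection.

**(M)** [16] Near a saddle of $g$ there are analytic area-preserving coordinates, depending continuously on $a$ together with their derivatives, in which
$$g(\xi,\eta)=(\Lambda(h)\xi,\ \eta/\Lambda(h)),\qquad h=\xi\eta,\qquad \lambda=\Lambda(0)>1.$$

**(B)** [8; 10, Theorem 1.2] Let $L$ be an invariant branch of an area- and orientation-preserving homeomorphism of the sphere. Suppose that every fixed point in $\overline L$ is a saddle or is elliptic with nonzero rotation angle. Then either $L$ is a connection, or it accumulates on both adjacent branches through the adjacent sectors. In the second case $\overline L$ contains those branches.

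**(Q)** [17, Proposition 2.19] A non-atomic ergodic hyperbolic measure of a smooth diffeomorphism of a closed surface gives positive mass to arbitrarily small *quadrilaterals*. These are open discs bounded by two stable and two unstable arcs of one periodic saddle, with transverse corners.

To apply (B) and (Q), we cut off a Hamiltonian isotopy defining $g$ far from $B$. This gives an area-preserving diffeomorphism of a sphere that equals $g$ near $K$.

A stable and an unstable branch that shared an arc would coincide by analytic continuation, against (U). So compact stable and unstable arcs meet in finitely many points. At each of them the arcs either *cross*, possibly tangentially, or touch without crossing. We write $O\to O'$ when $W^u(O)$ crosses $W^s(O')$. The following form of the $\lambda$-lemma is classical.

**Lemma 2.** *Let analytic arcs $u$ and $s$ cross a stable and an unstable branch of a saddle at $z$ and $z'$, respectively. For large $k$, the arc $g^k(u)$ meets $s$ transversally at a point $z_k$ with $z_k\to z'$ and $g^{-k}(z_k)\to z$.*

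*Proof.* After iteration, $z$ and $z'$ lie on the positive axes of (M). Each arc has a half in the positive quadrant, on which $h$ is a coordinate. There $\eta=\eta_u(h)$ on $u$ and $\xi=\xi_s(h)$ on $s$ are positive and analytic in a fractional power of $h$. The arcs $g^k(u)$ and $s$ meet where
$$\log h+k\log\Lambda(h)-\log(\xi_s\eta_u)=0.$$
This has a solution $h=O(\lambda^{-k})$, at which the derivative with respect to $\log h$ tends to $1$. ∎

One unstable branch of $p_-$ goes directly to $(-\infty,-\infty)$. We call it the *outer* branch and the other one the *inner* branch. We now show that every other escaping branch must cross $W^s(p_-)$.

**Lemma 3.** *For every $a>0$ we have $p_-\to p_+$ and $p_+\to p_-$. Every unbounded unstable branch, except the outer one, crosses $W^s(p_-)$.*

*Proof.* A branch on which $\sigma$ changes sign crosses its mirror image under $R$. Indeed, the ends of the two arcs alternate on a small circle around the point where the sign changes.

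*The inner branch.* Write it as $(x(t),x(t-1))$, with $f$ acting by $t\mapsto t+1$ and $x'>0$ near $-\infty$. The identity
$$x'(t+1)=x'(t-1)-2x(t)x'(t)$$
shows that $x'(t)$ stays positive as long as $x(t-1)\le0$. Since $x$ cannot converge to a value in $(-\kappa,0]$, it has a first zero $t_0$, and $x'>0$ up to $t_0+1$. The first zero of $\sigma$ is therefore simple and lies in $(t_0,t_0+1)$. Call this point $e_a$. It depends continuously on $a$ and gives $p_-\to p_+$.

*An exit set.* Put $X_n=-\kappa-x_n$, so that
$$X_{n+1}=X_{n-1}+X_n(X_n+2\kappa). \tag{3}$$
The inequality $\sigma\le0$ reads $X_0+X_{-1}\ge-2\kappa$. Let $V$ be the set of points with $\sigma\le0$ for which $X_{-1},X_0,X_1,\dots$ has no two consecutive negative terms. It is closed, and every orbit in $E^+$ enters it. It has four further properties.

(i) $f(V)\subset V$. If $X_0\notin(-2\kappa,0)$, then $X_1+X_0\ge X_0+X_{-1}$. Otherwise $X_1\ge0$, and again $X_1+X_0\ge-2\kappa$.

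(ii) *A point of $V\cap K^+$ lies on $W^s(p_-)$ or has period 2.* If two consecutive terms are nonnegative, (3) shows that the orbit escapes or is $p_-$. Otherwise negative and nonnegative terms alternate. The negative ones are nondecreasing and so converge. By (3), the others tend to $0$, and the limit of the negative ones is $0$ or $-2\kappa$. In the first case the orbit tends to $p_-$. In the second the nonnegative terms are nondecreasing, hence zero, and the orbit has period 2.

(iii) *At a nonperiodic point of $V$, every pair of consecutive terms contains a positive one.* Otherwise (3) and (i) give an $n$ with $X_n=0$ and $-2\kappa<X_{n+1}<0$. Then $X_{n+2}<0$, a contradiction.

(iv) *Let $z\in V$ be nonperiodic. If $z\in E^+$, then $V$ contains all nearby points with $\sigma\le0$. If $z\in W^s(p_-)$, the nearby points of $V$ are those with $\sigma\le0$ on one closed side of the stable arc through $z$.* By (iii), any finite number of the sign conditions holds near $z$. In the first case the orbit reaches the forward invariant quadrant where both terms are positive. In the second it approaches $p_-$. Points on one side of $W^s_{\rm loc}(p_-)$ then escape through that quadrant without meeting the opposite one, while points on the other side enter the opposite quadrant. Both descriptions persist for nearby parameters.

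*The stable manifold of $p_-$.* Suppose that $\sigma\le0$ on all of it. By (iv) and connectedness it lies in $V$. Along a nonconstant orbit on it, the signs alternate for all $n\in\mathbb Z$. This orbit is bounded, since $X_n\to-\infty$ as $n\to-\infty$ on $E^-$. As $n\to-\infty$, its negative terms decrease to $-2\kappa$ and its positive terms tend to $0$. But the negative terms then lie in $(-2\kappa,0)$, so the positive ones decrease with $n$, a contradiction. Hence $p_+\to p_-$. This holds for both unstable branches of $p_+$, because $f$ exchanges them.

*The other branches.* Let $L$ be an unbounded unstable branch, not the outer one and not a branch of $p_+$. We have $\sigma<0$ on $L\cap V$. Indeed, a point $z=Rz$ of this set would lie in $K^+$, hence on $W^s(p_-)$, hence on $W^u(p_+)$.

The branch $L$ meets $V\cap E^+$, and it also has points outside $V$. The latter follows from (ii), except for the inner branch and the period-2 orbit. The inner branch starts with two negative terms. A period-2 saddle has negative multipliers, so the terms that vanish on it alternate in sign along its local unstable manifold, while the other terms stay negative.

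Take a maximal subarc of $L\cap V$ through a point of $E^+$. It has an endpoint in $L$, and by (iv) the branch crosses $W^s(p_-)$ there. ∎

The behavior of bounded branches is the opposite one.

**Lemma 4.** *If $a$ is non-resonant, a saddle $p$ with a bounded branch lies in the interior of $K$.*

*Proof.* By Lemma 1, (U) and (B), the two adjacent branches also lie in $K$. Repeating the argument, all four branches lie in $K$, and each accumulates on $p$ through both adjacent sectors.

Fix a sector, with unstable branch $L$ and stable branch $S$ along the positive axes of (M). We show that they cross, following Oliveira [9]. Suppose that they do not. Choose a small $\rho$ with $(0,\rho)\notin L$ and $(\rho,0)\notin S$, and put
$$\Delta=\{0<\xi,\eta\le\rho,\ \xi\eta\le\varepsilon\},\qquad \varepsilon\ll\rho^2 .$$
Neither branch can first enter $\Delta$ through an axis. So $L$ has a first point $z_u$ in $\Delta$. Since $g^{-1}(z_u)\notin\Delta$, this point has $\eta>\rho/\Lambda$. Likewise the first point $z_s$ of $S$ in $\Delta$ has $\xi>\rho/\Lambda$.

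Close the arcs of $L$ and $S$ from $p$ to these points by straight segments back to $p$. The segments lie in $\Delta\cup\{p\}$. The two closed curves cross at $p$ and nowhere else, which is impossible in the plane.

Thus $L$ and $S$ cross. By Lemma 2, an arc of $L$ issuing from the $\eta$-axis meets, inside the sector, an arc of $S$ issuing from the $\xi$-axis. With the axes they form a Jordan curve in $K$, which encloses the part of the sector near $p$. Doing this in all four sectors proves the lemma. ∎

## 4 Intersections analysis

We now compare the homoclinic and heteroclinic sets. Call a periodic saddle $O$ *open* if $O\to p_-$ and $p_+\to O$, and *sealed* if it lies in the interior of $K$. By Lemmas 2 and 3, the fixed saddles are always open.

**Theorem 1.** *(a) If $a$ is non-resonant, every periodic saddle is either sealed or open. The manifolds of a sealed saddle never meet those of an open one.*

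*(b) Let $a>0$, and let $O,O'$ be open saddles, equal or not. Then $W^u(O)$ and $W^s(O')$ intersect transversally, and the closure of their set of crossings does not depend on $O$ and $O'$.*

*Proof.* (a) If $O\ne p_\pm$ is not sealed, its branches are unbounded by Lemma 4. Lemma 3 and its mirror image show that $O$ is open.

The manifolds of a sealed saddle lie in the interior of $K$. If $O$ is open, $W^u(O)$ is met transversally by an arc in $E^+$, whose preimages accumulate on $W^s(O)$. So $W^s(O)$ misses the interior of $K$, and by symmetry so does $W^u(O)$.

(b) Lemma 2, applied along $O\to p_-\to p_+\to O'$, gives a transverse intersection. Now let $z$ be a crossing of $W^u(O)$ and $W^s(O')$, and let $O_1,O_2$ be open. Since $O_1\to O$, Lemma 2 gives crossings of $W^u(O_1)$ with $W^s(O')$ arbitrarily near $z$. Since $O'\to O_2$, it gives crossings of $W^u(O_1)$ with $W^s(O_2)$ arbitrarily near those. ∎

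Consequently, when the period-12 saddle of [6] is open, its exact homoclinic and heteroclinic sets of crossings meet the same open cells of any grid. The different numbers of occupied cells reported there describe finite samples of two sets with the same closure.

We next consider how crossings appear as $a$ varies. Let $O,O'$ be open at $a_0$. We say that a crossing is *born* between $a_1$ and $a_2$, in either order, if there are compact arcs $u_a$ and $s_a$ such that:

- they lie in an unstable branch of $O$ and a stable branch of $O'$, and depend continuously on $a$;
- no endpoint of either arc ever lies on the other;
- they are disjoint at $a_1$ and cross at $a_2$.

We call $a_0$ a *birth parameter* if this happens inside every neighborhood of $a_0$. A quadratic tangency unfolding with nonzero speed is an example, but no nondegeneracy is required.

**Proposition 1.** *Every interval $(0,a_2)$ contains a birth parameter.*

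*Proof.* Let $u_a$ be the arc of the inner branch from $p_-$ to $f^N(e_a)$, with $N$ so large that it meets $V\cap E^+$ when $a=a_2$. Up to $e_a$, both coordinates of the branch lie in $(-\kappa,a]$. If $(N+1)a<\kappa$, then by (1) they stay in $(-\kappa,(N+1)a]$ along $u_a\setminus\{p_-\}$, which therefore misses $V$.

By (iv), the parameters for which $u_a$ meets $V\cap E^+$ form an open set. Its infimum $a_0\in(0,a_2)$ does not belong to it. Take $a_j\downarrow a_0$ in this set. By (i), the intersection points can be chosen in the last fundamental domain of $u_{a_j}$. They accumulate at a point $z\in u_{a_0}\cap V$, which lies on $W^s(p_-)$ by (ii). It is not the endpoint $f^N(e_{a_0})$, which lies on $W^s(p_+)$.

By (iv), $u_{a_0}$ touches a stable arc at $z$ from outside $V$, and $u_{a_j}$ crosses that arc near $z$. Both stable branches of $p_-$ meet $W^u(p_-)$ transversally. Hence arcs of $W^u(p_-)$ approach $u_a$ from both sides near $z$, uniformly for $a$ near $a_0$. A sufficiently close one, on the side opposite to $V$, misses the stable arc at $a_0$ and still crosses it at $a_j$. ∎

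## 5 Transit time analysis

Escaping branches allow us to cut $K$ into small pieces near any hyperbolic part of its boundary. The boundary of an island cannot be cut in this way, so it has no hyperbolic part. This is the counterpart of the key lemma of [7] for boundaries of arbitrary shape.

**Proposition 2.** *Let $a$ be non-resonant, and let $C=g(C)$ be a connected component of $K$ with more than one point. Every ergodic measure of $g$ on $\partial C$ has zero Lyapunov exponents.*

*Proof.* Note that $\partial C\subset\partial K$. By area preservation, a measure with a nonzero exponent is hyperbolic.

Suppose that it sits on a periodic orbit, and let $p$ be one of its points. By Lemma 4, each branch of $p$ is met transversally by a short arc that misses $K$. By the $\lambda$-lemma, iterates of these four arcs form arbitrarily small Jordan curves around $p$ that miss $K$. This contradicts the connectedness of $C$.

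Suppose that the measure is non-atomic. By (Q), there is a quadrilateral $Q$ of a saddle $O$ that contains a point $z\in\partial C$ and has smaller diameter than $C$. If $O$ lies in the interior of $K$, then $\partial Q\subset K$. Hence $Q\subset K$, against $z\in\partial K$.

Otherwise both local manifolds of $O$ have points outside $K$, by Lemma 4 when $O\subset K$. The $\lambda$-lemma then approximates the four sides of $Q$, slightly extended, by arcs that miss $K$. They form a Jordan curve around $z$ that separates $C$, again a contradiction. ∎

**Theorem 2.** *Let $a$ be non-resonant. If $f$ has an elliptic periodic point, or if $K$ has an interior point, then*
$$\lim_{n\to\infty}\frac1n\log P_a(n)=0 .$$
*In particular, this holds for every non-resonant $a\in(0,1)$.*

*Proof.* Let $C$ be the component of $K$ containing the given point. It is fixed by some $g$; in the second case this is because it has positive area. All ergodic measures on $\partial C$ have zero exponents, either by Proposition 2 or because $C$ is a single elliptic point.

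On a compact invariant set, $\lim\frac1N\max\log\|Dg^N\|$ equals the supremum of the upper exponents of the ergodic measures [18]. Given $\varepsilon>0$, we can thus choose $N$ and $\rho$ so that the $2\rho$-neighborhood of $\partial C$ lies in $B$ and $\|Dg^N\|<e^{\varepsilon N}$ on it.

We now find an incoming orbit that stays in this neighborhood, using a construction of Birkhoff [19]. Take $w\in\partial C$ and points $w_j\in E^-$ tending to $w$. Let $n_j$ be the first time at which the preimage $g^{-n}[w,w_j]$ of the segment reaches distance $\rho$ from $C$. Then $n_j\to\infty$. Let $\Sigma_j$ be the subarc of that preimage from $g^{-n_j}(w)$ to its first point at distance $\rho$.

A Hausdorff limit $\Sigma$ of these arcs is connected, meets $C$ and is not contained in $C$. All its forward images stay within $\rho$ of $C$. Since $C$ is a component of $K$, some point $z\in\Sigma$ is not in $K$. Thus $z\in E^-$, and its forward $g$-orbit stays within $\rho$ of $\partial C$.

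By the mean value inequality, the disc of radius $\rho e^{-\varepsilon Nj}$ around $z$ stays within $\rho$ of the $g^N$-orbit of $z$ for $j$ steps. By (2), $P_a(Nj)\ge c\,e^{-2\varepsilon Nj}$ for large $j$. Since $P_a$ is bounded and nonincreasing, and $\varepsilon$ is arbitrary, the theorem follows. ∎

In particular, the decay is not exponential at $a=0.338$, where the computations in [6] showed the weakest trapping. Near a birth parameter we obtain a power law.

**Theorem 3.** *Every open interval $J$ around a birth parameter contains a parameter $a_*$ with the following property. For each $\gamma>6$ there is $c>0$ such that, for all $n\ge1$,*
$$P_a(n)\ge c\,n^{-\gamma}\qquad\text{whenever }|a-a_*|\le c\,n^{-\gamma}.$$
*In particular, $P_{a_*}(n)\ge c\,n^{-\gamma}$ and $\int_JP_a(n)\,da\ge c'\,n^{-2\gamma}$ for some $c'>0$. By Proposition 1, this applies to every interval $J=(0,a_2)$.*

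*Proof.* We construct a degenerate periodic orbit, show that incoming orbits converge to it, and estimate how many others follow them.

*Step 1: the first periodic orbit.* By Theorem 1(b), the saddles $O,O'$ have transverse connections with $p_-$ in both directions, and these persist near the birth parameter. By the $\lambda$-lemma we may replace $u_a,s_a$ by nearby arcs of $W^u(p_-),W^s(p_-)$. This gives a homoclinic birth between some $a_1,a_2\in J$.

Use (M) at $p_-$, with $g=f^2$. After iteration, $u_a$ and $s_a$ are intervals of the positive $\xi$- and $\eta$-axes. The intersections in question are then those of $G(u_a)$ with $s_a$, where $G$ is a fixed power of $g$.

For $r$ in a compact positive interval, let $h_k(r)$ be the small solution of $h\Lambda(h)^k=r$. It is $O(\lambda^{-k})$ in the $C^1$ norm, and $h_k'>0$. Each solution $(\xi,\eta')\in u_a\times s_a$ of
$$G(\xi,\ h_k/\xi)=(h_k/\eta',\ \eta'),\qquad h_k=h_k(\xi\eta'), \tag{4}$$
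gives a fixed point of $T=g^k\circ G$.

As $k\to\infty$, (4) converges in $C^1$ to $G(\xi,0)=(0,\eta')$. For large $k$ it therefore has no solution at $a_1$, and never has one on the boundary of $u_a\times s_a$. It has a solution at $a_2$, because a crossing has local degree $\pm1$.

Let $a^{(k)}$ be the parameter closest to $a_1$ at which there is a solution. By the implicit function theorem, this solution is degenerate. Along a subsequence, these parameters and solutions converge to a parameter $a_\infty$ and a tangency at $\xi=\xi_\infty$.

*Step 2: the return map.* Write $G=(\xi',\eta')$. At the tangency $\partial_\xi\xi'=0$, so $\partial_\eta\xi'\ne0$. Hence $G^{-1}(s_{a_\infty})$ is locally a graph $\eta=A_\infty(\xi)$ over a window $W=[\xi_\infty-\delta,\xi_\infty+\delta]$. By (U) we may assume that $A_\infty$ vanishes only at $\xi_\infty$.

For large $k$, for $a$ near $a_\infty$ and for $\xi,\bar\xi\in W$, we can solve $\xi'=h_k(\bar\xi\eta')/\eta'$ for $\eta$. This describes $T(\xi,\eta)=(\bar\xi,\bar\eta)$ by analytic functions
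$$\eta=A(\xi,\bar\xi),\qquad \bar\eta=\bar A(\xi,\bar\xi).$$
Here $A\to A_\infty(\xi)$ and $\bar A\to0$ uniformly as $k\to\infty$ and $a\to a_\infty$. The function $b=\partial_2A$ does not vanish, because $h_k'>0$. Area preservation gives $\partial_1\bar A=-b$.

The fixed points of $T$ are the zeros of $\varphi(\xi)=A(\xi,\xi)-\bar A(\xi,\xi)$. At $a^{(k)}$ this function has a zero. It does not change sign, since it has no zeros for parameters slightly closer to $a_1$. Changing the signs of the coordinates and passing to a subsequence, we may assume that $b>0$ and $\varphi\le0$. Then $A_\infty<0$ away from $\xi_\infty$. Let $q$ be the largest zero of $\varphi$, which tends to $\xi_\infty$ as $k\to\infty$.

*Step 3: incoming orbits converge to the fixed point.* Since $p_+\to p_-$, both stable branches of $p_-$ meet $E^-$. At $a_\infty$, the $\lambda$-lemma gives graphs over $W$ that lie in $E^-$, on either side of $\eta=0$ and arbitrarily close to it.

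Choose such a graph $\Gamma$ with $A_\infty(\xi_\infty+\delta)<\Gamma<0$, and then $\delta'>0$ with $A_\infty>\Gamma$ at $\xi_\infty+\delta'$. The translates $\Gamma_t=\Gamma+t$, for $t$ in a small closed interval, have the same properties. They fill a compact set $D\subset B\cap E^-$, also for nearby parameters. Fix a large $k$ and put $a_*=a^{(k)}$.

Start on $\Gamma_t$ with $\xi_0\in[\xi_\infty+\delta',\xi_\infty+\delta]$, and write $(\xi_n,\eta_n)$ for the iterates under $T$. While $\xi_n\ge q$, put
$$F_n^-=A(\xi_n,q)-\eta_n\ \le\ F_n^+=A(\xi_n,\xi_n)-\eta_n .$$
Suppose that $F_n^-\ge0$ at the left end of an interval of initial conditions, and $F_n^+\le0$ at its right end. This holds for $n=0$.

Take the first zero of $F_n^+$ and the last zero of $F_n^-$ up to it. Between them $F_n^-\le0\le F_n^+$, so $\xi_{n+1}\in[q,\xi_n]$. Moreover $\xi_{n+1}=q$ at the new left end and $\xi_{n+1}=\xi_n$ at the new right end. At these ends we have, respectively,
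$$F_{n+1}^-=A(q,q)-\bar A(\xi_n,q)\ge\varphi(q)=0,\qquad F_{n+1}^+=\varphi(\xi_n)\le0,$$
so the induction continues.

The nested intervals contain a point $z_t\in\Gamma_t$ whose sequence $\xi_n$ is nonincreasing and at least $q$. Its limit is a zero of $\varphi$, hence equals $q$. All terms exceed $q$, because $z_t\in E^-$ is not periodic.

*Step 4: the rate of convergence.* Stable curves of degenerate fixed points are studied in [20]; we derive the estimate we need. Put $w=\xi-q$ and $\nu=(\eta-\bar A(\xi,\xi))/b(q,q)$. We have
$$\eta-A(\xi,\xi)=\int_\xi^{\bar\xi}b(\xi,r)\,dr,\qquad \bar\eta-\bar A(\bar\xi,\bar\xi)=\int_\xi^{\bar\xi}b(r,\bar\xi)\,dr.$$
Near the fixed point, $T$ therefore takes the form
$$\tilde\nu=\nu+U(w),\qquad \bar w=w+\tilde\nu\,(1+Y),\qquad \bar\nu=\tilde\nu+\tilde\nu^2Z. \tag{5}$$
Here $Y,Z$ are analytic in $(w,\tilde\nu)$, with $Y(0,0)=0$. Also $U=-\varphi/b(q,q)=c_0w^m+O(w^{m+1})$, with $c_0>0$ and $m\ge2$.

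Along the orbit of $z_t$, put $v_n=-\tilde\nu_n\ge0$ and $S_n=\sum_{j>n}U(w_j)$. By (5),
$$w_n-w_{n+1}=v_n(1+o(1)),\qquad v_n-v_{n+1}=U(w_{n+1})+O(v_n^2).$$
Since $\sum_{j\ge n}v_j\to0$, summing the second relation gives $v_n=S_n+o(\sup_{j\ge n}v_j)$. As $S_n$ decreases, it follows that $v_n\sim S_n$. Hence
$$v_n^2\sim S_n^2=\sum_{j>n}(S_{j-1}+S_j)U(w_j)\sim\sum_{j>n}(w_{j-1}-w_{j+1})U(w_j).$$

The last sum is $O(w_n^{m+1})$, so $w_{n+1}/w_n\to1$. It is then a Riemann sum, and $v_n^2\sim2c_0w_n^{m+1}/(m+1)$. Thus the increments of $w_n^{-(m-1)/2}$ tend to $\frac{m-1}{2}\sqrt{2c_0/(m+1)}$. With
$$\alpha=\frac{2m}{m-1},\qquad\beta=\frac2{m-1},$$
we obtain
$$w_n\asymp n^{-\beta},\qquad \nu_n=O(n^{-1-\beta}),\qquad U'(w_n)\sim\frac{\alpha(\alpha-1)}{n^2}. \tag{6}$$
Whatever the order $m$, we have $\alpha>2$ and $\alpha+\beta\le6$.

*Step 5: the trapped area.* Use the norms $\|(\delta w,\delta\nu)\|_n=\max(|\delta w|,\ n|\delta\nu|/\alpha)$. On the ball of radius $\theta w_n$ around $(w_n,\nu_n)$ in the $n$-th norm, (5) and (6) give
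$$DT=\begin{pmatrix}1+o(1/n)&1+o(1)\\ \big(\alpha(\alpha-1)+O(\theta)+o(1)\big)n^{-2}&1+o(1/n)\end{pmatrix}.$$
Let $\varepsilon=\gamma-6$. For small $\theta$ and large $n$, this matrix has norm at most $1+(\alpha+\varepsilon)/n$ from $\|\cdot\|_n$ to $\|\cdot\|_{n+1}$.

Keep the coordinates fixed, and start an orbit with parameter $a$ at distance $d_0$ from $z_t$. Let $d_n$ be its distance from the orbit of $z_t$ in the $n$-th norm. For large $n$, and as long as $d_n\le\theta w_n$,
$$d_{n+1}\le\Big(1+\frac{\alpha+\varepsilon}{n}\Big)d_n+C_1n\,|a-a_*|.$$
Since $\alpha>2$, this gives $d_n\le C_2n^{\alpha+\varepsilon}(d_0+|a-a_*|)$, where $C_2$ absorbs the finitely many initial steps. By (6), there is $c(t)>0$ such that the orbit remains in $B$ for $n$ returns whenever $d_0+|a-a_*|\le c(t)n^{-\gamma}$.

For some $c_1>0$, the set of $t$ with $c(t)\ge c_1$ has positive outer measure. For these $t$, and for $|a-a_*|\le c_1n^{-\gamma}/2$, the graph $\Gamma_t$ contains an arc of length at least a constant times $n^{-\gamma}$ that stays in $B$ for $n$ iterations. Fubini's theorem and (2) complete the proof. ∎

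## 6 Conclusions

We have proved that the crossings between invariant manifolds control trapping in the area-preserving Hénon map in two ways. At a non-resonant parameter, escaping branches separate every hyperbolic part of $\partial K$ from the islands. The island boundaries then have zero exponents, and the transit time tail is subexponential. When the parameter varies, each birth of a crossing creates a degenerate orbit that is reached from infinity, and this gives a power-law lower bound.

These results sharpen the picture proposed in [6]. The exact homoclinic and heteroclinic sets of an open saddle always have the same closure. Trapping also remains present at every non-resonant parameter of the elliptic range, so the scenarios observed there differ in its strength and not in its existence.

Some questions remain. Theorems 1(a) and 2 leave out a countable set of parameters. We have not shown that birth parameters are dense in $(0,1)$, nor certified one in $[0.298,0.338]$. Our power laws are only lower bounds, and their exponents are far from the value near $1.5$ suggested by simulations.
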